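\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\nbr}{n_{\mathrm{br}}}
\newcommand{\bnull}{b_{\mathrm{null}}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}

\title[ACH Einstein metrics with normal CR infinity]{Uniqueness of asymptotically complex hyperbolic Einstein metrics with normal CR infinity}
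\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Cheng--Yau metric of a strictly pseudoconvex surface with a holomorphic circle action, transverse on the boundary, is shown to be the only invariant Einstein metric with its asymptotics. No K\"ahler, curvature or smallness condition is imposed on the competing metric. When the boundary is a three-sphere or a circle bundle, uniqueness holds among all fillings with negative definite intersection form, and invariance may be replaced by nondegeneracy. We also prove, with no assumption on the symmetry or topology of the interior, that a nonpositively curved asymptotically complex hyperbolic Einstein four-manifold with normal CR infinity is a Cheng--Yau surface. The proofs combine a divergence identity with the $G$-signature theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

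A complete Riemannian four-manifold which is modelled at infinity on the complex hyperbolic plane is said to be asymptotically complex hyperbolic (ACH). Its boundary at infinity is a strictly pseudoconvex CR three-manifold. The basic Einstein examples are the complete K\"ahler--Einstein metrics constructed by Cheng and Yau \cite{CY} on strictly pseudoconvex domains. These are unique as K\"ahler--Einstein metrics, and Rollin \cite[\S 1]{Rollin} raised the question whether they are unique as Einstein metrics. We shall study this question when the CR infinity is normal, that is, when it admits a circle action by CR automorphisms whose orbits are transverse to the contact distribution. These are the CR manifolds which underlie Sasakian structures, and they form infinite-dimensional families. We answer the question affirmatively among metrics which are invariant under the circle, and among metrics of nonpositive curvature.

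Rollin proved that an Einstein metric on the four-ball which is asymptotic to the Bergman metric is isometric to it \cite[Th\'eor\`eme 1]{Rollin}. His proof, like that of LeBrun \cite{LeBrun} for compact ball quotients, uses Seiberg--Witten theory to obtain a Miyaoka--Yau inequality, here in the renormalized form of Biquard and Herzlich \cite{BH}. Equality in that inequality forces the metric to be complex hyperbolic, so the argument does not reach other Cheng--Yau metrics. For these, the uniqueness results known to us are local ones, which come from the deformation theory of Biquard \cite{Biquard}, see also \cite{BR,Matsumoto}. This theory applies to metrics that are nondegenerate, in the sense that the linearized Einstein operator has no $L^2$ kernel. It also produces many ACH Einstein metrics on the ball which are not K\"ahler.

Normality of the boundary does not by itself force the interior to be K\"ahler. Calderbank and Singer \cite[Theorem D]{CS} constructed toric self-dual ACH Einstein metrics with normal CR infinity, on manifolds whose intersection form is positive definite. These metrics are not K\"ahler, and they are nondegenerate \cite[\S 1.1]{BR}. Some condition on the topology or the curvature is therefore needed.

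A normal CR three-manifold $Y$ bounds a truncated complex cone. We write $X_Y$ for the minimal resolution of this cone. If $X_Y$ carries a complete K\"ahler--Einstein metric, we call it, with this metric, the Cheng--Yau filling of $Y$. An ACH Einstein manifold is called $S^1$-symmetric if the transverse circle action extends isometrically to the interior. Precise definitions are given in Section \ref{sec:ACH}. Our main results are the following two theorems, in which a form of rank zero counts as negative definite.

\begin{thm}\label{thm:main}
Let $(M,g)$ be an $S^1$-symmetric ACH Einstein four-manifold with CR infinity $Y$. In each of the following cases $g$ is K\"ahler, and $(M,g)$ is the Cheng--Yau filling of $Y$.
\begin{enumerate}
\item\label{pt:hol} The circle action is holomorphic for some complex structure on $M$ which agrees near infinity with that of the cone over $Y$.
\item\label{pt:sphere} $Y$ is diffeomorphic to $S^3$ and $b_+(M)=0$.
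\item\label{pt:free} The action on $Y$ is free and the intersection form of $M$ is negative definite.
\end{enumerate}
\end{thm}

The complex structure in point \ref{pt:hol} is not assumed to be compatible with $g$. In points \ref{pt:sphere} and \ref{pt:free}, neither the manifold nor the action on it is prescribed. All three points follow from Theorem \ref{thm:criterion}, which gives a necessary and sufficient topological condition for an $S^1$-symmetric ACH Einstein metric to be K\"ahler. In the second theorem, no symmetry of the interior is assumed.

\begin{thm}\label{thm:nosym}
Let $(M,g)$ be an ACH Einstein four-manifold whose CR infinity $Y$ is normal. In each of the following cases $g$ is K\"ahler, and $(M,g)$ is the Cheng--Yau filling of $Y$.
\begin{enumerate}
\item\label{pt:nonpos} The sectional curvature of $g$ is nonpositive.
\item\label{pt:nondeg} The metric $g$ is nondegenerate, the intersection form of $M$ is negative definite, and $Y$ is diffeomorphic to $S^3$ or admits a free transverse CR circle action.
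\end{enumerate}
\end{thm}

\begin{cor}\label{cor:domain}
Let $\Omega\subset\CC^2$ be a bounded strictly pseudoconvex domain with smooth boundary. Suppose that, for some coprime positive integers $a,b$, the action $(z_1,z_2)\mapsto(e^{iat}z_1,e^{ibt}z_2)$ preserves $\Omega$ and is transverse on $\partial\Omega$. Let $(M,g)$ be an ACH Einstein manifold with CR infinity $\partial\Omega$ and $b_+(M)=0$. If $g$ is $S^1$-symmetric or nondegenerate, then $(M,g)$ is isometric to $\Omega$ with its Cheng--Yau metric.
\end{cor}

\begin{remark}
Theorem \ref{thm:main} is also a non-existence result. A K\"ahler--Einstein surface of negative scalar curvature contains no smooth rational curve of self-intersection $-1$ or $-2$. A complex surface as in point \ref{pt:hol} which contains such a curve therefore carries no invariant ACH Einstein metric at all.
\end{remark}

For comparison, in the asymptotically real hyperbolic setting G.~Li \cite{GLi} has shown that a nonpositively curved Einstein filling of a Berger sphere by the ball is a Pedersen metric. There the boundary is homogeneous, and the problem reduces to ordinary differential equations. With a single Killing field, the reduced Einstein equations still depend on three variables. Killing fields of the conformal infinity need not extend in general, see \cite{Delay} for Poincar\'e--Einstein examples.

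We now describe the method. Let $\xi$ generate the circle action, and write the self-dual part of $d\xi^\flat$ as $f\omega$, where $f\geq0$ and $\omega$ is the fundamental form of an almost complex structure. On any Einstein four-manifold there is a three-form $\Psi$, defined where $\xi$ and $f$ do not vanish, such that
\begin{align}\label{eq:intro}
d\Psi=-\frac{f\,|\nabla\omega|^2}{|\xi|^2}\,d\mu .
\end{align}
Identities of this type go back to Israel's proof of the uniqueness of the Schwarzschild black hole \cite{Israel}. They were extended to twisting Killing fields on Ricci-flat manifolds by Simon \cite{Simon} and by Mars and Simon \cite{MS}. Aksteiner, Andersson, Dahl, Nilsson and Simon \cite{AADNS} proved uniqueness theorems for ALF instantons by computing the fluxes of such a current at the fixed points, and estimating their sum with the $G$-signature theorem and the weight relations of Jang \cite{Jang}. We use this technique. The form $\Psi$ corresponds to the part of their current which is unbounded at the fixed point set, and our nut and bolt terms agree with theirs. Topological characterizations of special geometry are also known under torus symmetry, for Ricci-flat instantons \cite{LiSun1} and for compact Einstein manifolds \cite{LiSun2,BL}.

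The full current in \cite{AADNS} is built from the Ernst potentials of a Ricci-flat metric, and detects algebraic speciality. The form $\Psi$ involves no potentials, allows any Einstein constant, and detects the K\"ahler condition. Its flux at infinity is an orbifold Euler characteristic plus an error term. Since $f/|\xi|\to3/2$ on an ACH end, this error can be absorbed by a differential inequality, and no decay of $\nabla\omega$ needs to be established. The integral of the right hand side of \eqref{eq:intro} is then controlled by the topology of the action.

\section{ACH Einstein manifolds}\label{sec:ACH}

This section fixes our conventions and describes the K\"ahler models. Manifolds are smooth, connected and oriented unless otherwise stated. Let $Y$ be a closed three-manifold with a strictly pseudoconvex CR structure $(H,J_H)$. Let $\eta$ be a contact form for which $\gamma=d\eta(\cdot,J_H\cdot)$ is positive on $H$, and extend $\gamma$ by zero on the Reeb field of $\eta$. On $(r_0,\infty)\times Y$, oriented by $dr\wedge\eta\wedge d\eta$, set
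\begin{align}
g_0=dr^2+e^{2r}\eta^2+e^r\gamma .
\end{align}
We say that a tensor is $O_k(e^{-\delta r})$ if it is $O(e^{-\delta r})$ together with its first $k$ covariant derivatives, with respect to $g_0$.

\begin{definition}[{\cite[\S 2]{BH}}]
A complete four-manifold $(M,g)$ is \emph{ACH with CR infinity $Y$} if there is an oriented identification of the complement of a compact set with $(r_0,\infty)\times Y$, called a collar, and a number $\delta>0$, such that $g-g_0=O_k(e^{-\delta r})$ for all $k$.
\end{definition}

The choice of $\eta$ plays no role. Indeed, replacing $(\eta,r)$ by $(e^{-u}\eta,r+u)$, with $u\in C^\infty(Y)$, changes $g_0$ by $O_k(e^{-r/2})$. An ACH manifold has bounded geometry, and its curvature tends at infinity to that of the complex hyperbolic plane of holomorphic sectional curvature $-1$, see \cite{Biquard,BH}. An ACH Einstein metric therefore satisfies $\Ric=-\frac32g$. We write $S_t=\{r=t\}$, and $M_t$ for the compact region bounded by $S_t$.

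From now on $Y$ is normal. We fix a transverse CR vector field $T$ which generates an effective circle action of period $2\pi$, and we take $\eta$ with $\eta(T)=1$, changing the sign of $T$ if necessary. Then $T$ is the Reeb field of $\eta$ and a Killing field of $g_0$. A closed CR manifold with any transverse CR vector field admits such a $T$, since the closure of the flow is a torus.

\begin{definition}\label{def:sym}
Let $(M,g)$ be an ACH Einstein manifold with CR infinity $Y$.
\begin{enumerate}
\item It is \emph{$S^1$-symmetric} if it has a collar in which $g-g_0=O_2(e^{-\delta r})$ for some $\delta>0$, and in which $T$ is the restriction of a Killing field $\xi$ of $(M,g)$.
\item It is \emph{nondegenerate} if the operator $\nabla^*\nabla-2\mathring R$ on symmetric two-tensors has trivial kernel in $L^2$. Here $\mathring R$ is the action of the curvature, normalized by $\mathring Rg=\Ric$.
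\end{enumerate}
\end{definition}

An isometry is determined by its restriction to an open set. Hence $\xi$ generates an effective circle action of period $2\pi$ on $M$.

The \emph{cone} over $Y$ is $C=\R\times Y$, with coordinate $s$ on the first factor and the integrable complex structure
\begin{align}
J_0\partial_s=T,\qquad J_0|_H=J_H .
\end{align}
It is the complement of the zero section in a negative orbifold line bundle over $O=Y/S^1$, and $e^s$ is strictly plurisubharmonic on it. Adding a vertex at $s=-\infty$ to $\{s<0\}$ gives a normal Stein surface, the \emph{truncated cone}. Its minimal resolution is denoted $X_Y$, and the circle action lifts to it. Every resolution of the truncated cone has negative definite intersection form \cite{Grauert}.

We identify the collar with a subset of $C$ by $s=-e^{-r}$. Then $g_0$ is K\"ahler for $J_0$, with K\"ahler form $\omega_0=d(e^r\eta)$. Moreover $\partial_s=e^r\partial_r$ is the $g_0$-gradient of $e^r$, and
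\begin{align}\label{eq:hess}
\Hess_{g_0}e^r=e^r\bigl(dr^2+e^{2r}\eta^2+\tfrac12e^r\gamma\bigr)\geq\tfrac12e^rg_0 .
\end{align}
In particular, $e^r$ is strictly convex for $g$ when $r$ is large.

\begin{definition}
An ACH Einstein manifold $(M,g)$ is \emph{the Cheng--Yau filling of $Y$} if $g$ is K\"ahler and there is a biholomorphism $M\to X_Y$ which extends continuously to the identity of $Y$.
\end{definition}

This determines $(M,g)$ up to isometry, because a biholomorphism between complete K\"ahler--Einstein manifolds with the same negative constant is an isometry \cite{CY,MokYau}. Such a metric exists on $X_Y$ exactly when the canonical bundle is positive \cite[Theorem 1.1]{vC}. We shall need the following standard fact, compare \cite[\S 4.1]{vC}.

\begin{lemma}\label{lem:stein}
Let $N$ be a noncompact connected complex surface with an exhaustion function that is strictly plurisubharmonic outside a compact set. Then $N$ has one end. If this end is biholomorphic to the end of $X_Y$, then the biholomorphism extends to a map $N\to X_Y$ which is a composition of finitely many blow-downs, possibly none.
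\end{lemma}

\begin{proof}
By \cite{Grauert}, $N$ is a proper modification of a normal Stein surface $N'$ at finitely many points. The Hartogs extension theorem for normal Stein spaces shows that $N'$ has one end, and that a biholomorphism of this end with the end of the truncated cone extends, together with its inverse. Thus $N$ is a resolution of the truncated cone. Every resolution is an iterated blow-up of the minimal one.
\end{proof}

\section{Fixed points and exceptional orbits}\label{sec:fixed}

Let $(M,g)$ be $S^1$-symmetric. The results of this section use only the circle action. The fixed point set is compact. In the terminology of \cite{GH}, it consists of isolated points, the nuts, and closed orientable surfaces, the bolts. At a nut $P$ there are oriented normal coordinates $(z_1,z_2)$, with arguments $\phi_1,\phi_2$, in which
\begin{align}\label{eq:nut}
\xi=a\,\partial_{\phi_1}+\sigma b\,\partial_{\phi_2}.
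\end{align}
The weights $a,b$ are coprime positive integers, and $\sigma=\pm1$. We call $P$ positive or negative according to the sign $\sigma$, and write $n_\pm$ for the numbers of such nuts. Near a bolt the action is free away from the bolt.

\begin{definition}
Let $\chi(O)$ be the orbifold Euler characteristic of $O=Y/S^1$. The \emph{defect} of the action is
\begin{align}\label{eq:defect}
\cD=\sum_{\text{bolts }B}\chi(B)+\sum_{\text{nuts }P}Z(P)-\chi(O),
\qquad Z(P)=\frac{|a+\sigma b|}{\sigma ab}.
\end{align}
\end{definition}

Set $c(m)=1-1/m$, and let $|O|$ be the surface underlying $O$. Then
\begin{align}\label{eq:Zc}
Z(P)=\begin{cases}2-c(a)-c(b),&\sigma=1,\\ -|c(a)-c(b)|,&\sigma=-1,\end{cases}
\qquad
\chi(O)=\chi(|O|)-\sum_jc(q_j),
\end{align}
where the $q_j$ are the orders of the isotropy groups of the exceptional orbits of $Y$.

\subsection{Signature and Euler characteristic}

Let $b_i$ be the Betti numbers of $M$. Write $b_2=b_++b_-+\bnull$ according to the signs of the eigenvalues of the intersection form, and let $\tau(M)=b_+-b_-$.

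\begin{lemma}\label{lem:top}
It holds that
\begin{align}\label{eq:top}
\sum_B\chi(B)+2n_+-\chi(|O|)=2(b_++\bnull-b_3).
\end{align}
\end{lemma}

\begin{proof}
Let $X$ be the canonical equivariant resolution of the truncated cone \cite{OW}. It is obtained from the orbifold disc bundle over $O$ by resolving each cone point with a Hirzebruch--Jung string. Suppose that the strings contain $k$ spheres in all. The fixed point set of $X$ consists of the central curve and one nut at the outer pole of each of these spheres. Each nut is negative, since the flow of $\partial_s$ enters it along one curve and leaves along the next. The intersection form of $X$ is negative definite of rank $k+1$.

By the $G$-signature theorem \cite{AS}, the signature of a closed four-manifold with an effective circle action is the sum of the signs of its nuts, see also \cite[\S 3.1]{AADNS}. Apply this to the union of $M$ and the orientation-reversed $X$ along $Y$. By Novikov additivity, $\tau(M)+k+1=n_+-n_-+k$, so that
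\begin{align}
\tau(M)=n_+-n_--1 .
\end{align}
We also have $\chi(M)=n_++n_-+\sum\chi(B)$. Hence
\begin{align}\label{eq:top1}
\sum_B\chi(B)+2n_+=\chi(M)+\tau(M)+1=2-b_1-b_3+\bnull+2b_+ .
\end{align}

Next consider the exact sequence of the pair $(M_t,S_t)$ with real coefficients. The kernel of $H_1(S_t)\to H_1(M_t)$ is the cokernel of $H_2(M_t)\to H_2(M_t,S_t)$, and has dimension $\bnull$. Its cokernel is $H_1(M_t,S_t)$, of dimension $b_3$. Thus $b_1(Y)=\bnull+b_1-b_3$. The Seifert fibration $Y\to O$ has nonzero Euler number, because $\int_Y\eta\wedge d\eta>0$, and therefore $\chi(|O|)=2-b_1(Y)$. Subtracting this from \eqref{eq:top1} gives \eqref{eq:top}.
\end{proof}

\subsection{Chains and bridges}

The isotropy group $\Z_m$ of an exceptional orbit acts on the three-dimensional slice by rotations. The exceptional orbits therefore form finitely many circles and arcs in $M_t/S^1$, each with an order $m>1$. An arc of order $m$ ends at exceptional orbits of $Y$ of order $m$, or at nuts which have $m$ as a weight. There is exactly one end of an arc for each exceptional orbit of $Y$, and one for each weight greater than $1$ of each nut.

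\begin{definition}\label{def:bridge}
Start at an exceptional orbit of $Y$ and follow its arc. On reaching a negative nut whose other weight is greater than $1$, continue along the other arc at that nut. The resulting path is called a \emph{chain}. It stops at a positive nut, at a negative nut whose other weight is $1$, or at a second exceptional orbit of $Y$. In the last case we call it a \emph{bridge}. The number of bridges, counted without regard to direction, is denoted $\nbr$.
\end{definition}

\begin{prop}[Bound for the defect]\label{prop:defect}
It holds that
\begin{align}
\cD\leq2(b_++\bnull-b_3+\nbr).
\end{align}
\end{prop}

\begin{proof}
By \eqref{eq:Zc} and Lemma \ref{lem:top}, it suffices to show that
\begin{align}\label{eq:chains}
\sum_jc(q_j)\leq2\nbr+\sum_{\sigma(P)=1}\bigl(c(a)+c(b)\bigr)+\sum_{\sigma(P)=-1}|c(a)-c(b)| .
\end{align}
The two ends of a bridge contribute less than $2$ to the left hand side. Consider a chain which is not a bridge, and let its negative nuts have weights $\{m_0,m_1\},\dots,\{m_{l-1},m_l\}$, with $l\geq0$. Here $m_0$ is the order of its initial orbit, and $m_l$ is either $1$ or a weight of the positive nut at which it stops. Then
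\begin{align}
c(m_0)\leq\sum_{i=1}^l|c(m_{i-1})-c(m_i)|+c(m_l),
\end{align}
where $c(1)=0$. Two different chains of this kind share no arc, no negative nut, and no weight of a positive nut. Summing over them gives \eqref{eq:chains}.
\end{proof}

\begin{lemma}[Absence of bridges]\label{lem:nobridge}
In each of the three cases of Theorem \ref{thm:main}, the intersection form of $M$ is negative definite and $\nbr=0$.
\end{lemma}

\begin{proof}
In case \ref{pt:free} there are no chains.

In case \ref{pt:hol}, let $I$ be the given complex structure. By Lemma \ref{lem:stein}, $M$ is a blow-up of $X_Y$, so its intersection form is negative definite. The preimages of the arcs are complex curves, and the vector field $-I\xi$ directs each arc. An arc ending on $Y$ is directed towards $Y$. At a negative nut the two holomorphic weights have opposite signs, so of two arcs meeting there, one is incoming and the other outgoing. A bridge would thus be a coherently directed path which points towards $Y$ at both ends. This is impossible.

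In case \ref{pt:sphere} the intersection form is unimodular, and hence negative definite. A circle action on $S^3$ without fixed points is equivalent to a linear action with positive weights \cite{Orlik}. This equivalence preserves orientation, since the Euler numbers of the two fibrations have the same sign. We may therefore close up $M$ equivariantly by a ball with reversed orientation, whose centre is a negative nut. A bridge then closes up to a cycle of invariant two-spheres, of orders $m_1,\dots,m_n>1$, which meet only at negative nuts. With indices taken modulo $n$, we claim that
\begin{align}\label{eq:cycle}
\gcd(m_i,m_{i+1})=1,\qquad m_{i-1}+m_{i+1}\equiv0\pmod{m_i}.
\end{align}
The first relation holds because $m_i,m_{i+1}$ are the weights of a nut, and it implies $n\geq2$. The second is a case of \cite[Lemma 3.5]{Jang}. To see it, orient the $i$th sphere so that its tangent weights at the two poles are $m_i$ and $-m_i$. The normal weights are then $-m_{i-1}$ and $m_{i+1}$, and they agree modulo $m_i$ because $\Z_{m_i}$ acts on the normal bundle by a single character.

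Among all cyclic sequences of integers greater than $1$ which satisfy \eqref{eq:cycle}, choose a shortest one, and let $m_i$ be its largest entry. Its neighbours are strictly smaller, so $m_i=m_{i-1}+m_{i+1}$. If $n=2$, this reads $m_i=2m_{i+1}$, contrary to coprimality. If $n>2$, then $m_{i-1}$ and $m_{i+1}$ are coprime, and $m_i\equiv m_{i\pm1}$ modulo $m_{i\mp1}$. Deleting $m_i$ therefore gives a shorter sequence satisfying \eqref{eq:cycle}. This contradiction shows that there is no bridge.
\end{proof}

\section{The self-dual Killing form}\label{sec:killing}

In this section $(M,g)$ is any Einstein four-manifold with a Killing field $\xi$. We normalize the inner product on the bundle $\Lambda^+$ of self-dual two-forms by
\begin{align}
\alpha\wedge\beta=2\la\alpha,\beta\ra\,d\mu .
\end{align}
The unit elements of $\Lambda^+$ are then the forms $g(J\cdot,\cdot)$, where $J$ is an orthogonal almost complex structure inducing the orientation. Let $\cR$ be the curvature operator on two-forms, normalized to be the identity on the unit sphere. The Einstein equation enters only through the fact that $\cR$ preserves $\Lambda^+$.

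\begin{definition}
Set
\begin{align}
\lambda=|\xi|^2,\qquad F=(d\xi^\flat)^+,\qquad f=\la F,F\ra^{1/2}.
\end{align}
Where $\lambda\neq0$, set $\theta=\xi^\flat/\lambda$. Where $f\neq0$, set $\omega=F/f$, and define $J$ by $\omega=g(J\cdot,\cdot)$.
\end{definition}

These objects are invariant under $\xi$. We have $\theta(\xi)=1$ and $\iota_\xi d\theta=0$. For a local orthonormal frame $\omega_1,\omega_2,\omega_3$ of $\Lambda^+$, we write $\rho_i=\cR\omega_i$.

\begin{prop}\label{prop:ids}
For sections $\alpha,\beta$ of $\Lambda^+$ we have
\begin{subequations}
\begin{align}
\la\nabla F,\alpha\ra&=\iota_\xi\cR\alpha,\label{eq:nablaF}\\
d(\cR\alpha)&=\sum_i\la\nabla\alpha,\omega_i\ra\wedge\rho_i,\label{eq:bianchi}\\
\theta\wedge\iota_\xi\alpha\wedge\beta&=\la\alpha,\beta\ra\,d\mu,
\qquad|\iota_\xi\alpha|^2=\lambda\la\alpha,\alpha\ra.\label{eq:alg}
\end{align}
\end{subequations}
\end{prop}

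\begin{proof}
The second derivative of a Killing field is given by $\nabla_vd\xi^\flat=2\cR(\xi^\flat\wedge v^\flat)$. Pairing with $\alpha$ and using the symmetry of $\cR$ gives $\la\nabla_vF,\alpha\ra=(\cR\alpha)(\xi,v)$. In $d(\cR\alpha)=\sum e^k\wedge\nabla_{e_k}(\cR\alpha)$, the terms containing $\nabla\cR$ cancel by the second Bianchi identity, which leaves \eqref{eq:bianchi}. For \eqref{eq:alg}, take an oriented orthonormal coframe with $e^0=\xi^\flat/|\xi|$ and evaluate on the forms $e^{01}+e^{23}$, $e^{02}+e^{31}$, $e^{03}+e^{12}$.
\end{proof}

Where $\lambda$ and $f$ are nonzero, choose the local frame to be invariant under $\xi$, with $\omega_1=\omega$ and with the associated almost complex structures satisfying $J_3=J_1J_2$. Define one-forms $a_2,a_3,A$ by
\begin{align}\label{eq:conn}
\nabla\omega_1=a_2\otimes\omega_2+a_3\otimes\omega_3,\qquad
\nabla\omega_2=-a_2\otimes\omega_1-A\otimes\omega_3 .
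\end{align}
Thus $|\nabla\omega|^2=|a_2|^2+|a_3|^2$.

\begin{lemma}\label{lem:structure}
It holds that
\begin{align}\label{eq:structure}
fa_j=\iota_\xi\rho_j\quad(j=2,3),\qquad A(\xi)=-f,\qquad dA=\rho_1+a_2\wedge a_3 .
\end{align}
\end{lemma}

\begin{proof}
The first equation is \eqref{eq:nablaF} with $\alpha=\omega_j$. The self-dual part of the endomorphism $\nabla\xi$ is $\frac12fJ_1$, and its anti-self-dual part commutes with the $J_i$. Since $J_2$ is invariant, $\nabla_\xi J_2=[\nabla\xi,J_2]=fJ_3$, which is the second equation. Finally, the self-dual part of $R(v,w)=[\nabla_v,\nabla_w]-\nabla_{[v,w]}$ is $-\frac12\sum\rho_i(v,w)J_i$. The $J_3$ component of $[R,J_2]$ is therefore $-\rho_1$. By \eqref{eq:conn} it also equals $a_2\wedge a_3-dA$.
\end{proof}

\section{A divergence identity}\label{sec:div}

We keep the setting of Section \ref{sec:killing}. The form $F$ may vanish, for instance at a negative nut with weights $1,1$. To avoid any discussion of its zero set, we work with a regularized family. For $\eps>0$, define on $\{\lambda\neq0\}$
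\begin{align}\label{eq:Psi}
f_\eps=(f^2+\eps^2)^{1/2},\qquad\alpha_\eps=F/f_\eps,\qquad
\Psi_\eps=\theta\wedge(\cR\alpha_\eps+f_\eps\,d\theta).
\end{align}

\begin{lemma}[Divergence identity]\label{lem:div}
We have $d\Psi_\eps=-Q_\eps\,d\mu$, where
\begin{align}\label{eq:Qeps}
Q_\eps=\frac1{f_\eps}\Bigl(\sum_i\la\rho_i,\rho_i\ra-\la\cR\alpha_\eps,\cR\alpha_\eps\ra\Bigr)\geq0 .
\end{align}
\end{lemma}

\begin{proof}
Let $\beta=\cR\alpha_\eps+f_\eps d\theta$. By \eqref{eq:nablaF}, $\iota_\xi\beta=\iota_\xi\cR\alpha_\eps=df_\eps$. Every four-form $\nu$ satisfies $\nu=\theta\wedge\iota_\xi\nu$, so $d\theta\wedge\beta=\theta\wedge d\theta\wedge df_\eps$. It follows that
\begin{align}
d\Psi_\eps=d\theta\wedge\beta-\theta\wedge d\beta=-\theta\wedge d(\cR\alpha_\eps).
\end{align}
Using \eqref{eq:nablaF} again,
\begin{align}
\la\nabla\alpha_\eps,\omega_i\ra=f_\eps^{-1}\,\iota_\xi\bigl(\rho_i-\la\alpha_\eps,\omega_i\ra\cR\alpha_\eps\bigr).
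\end{align}
Inserting this into \eqref{eq:bianchi} and applying \eqref{eq:alg} gives the formula for $Q_\eps$. It is nonnegative because $\la\alpha_\eps,\alpha_\eps\ra\leq1$.
\end{proof}

As $\eps\to0$, the forms $\Psi_\eps$ converge pointwise and locally boundedly to
\begin{align}
\Psi=\theta\wedge(\cR\omega+f\,d\theta),
\end{align}
where we set $\omega=0$ at the zeros of $F$. Where $f\neq0$, equations \eqref{eq:alg} and \eqref{eq:structure} show that $Q_\eps$ converges to
\begin{align}\label{eq:Q}
Q=\frac{\la\rho_2,\rho_2\ra+\la\rho_3,\rho_3\ra}{f}=\frac{f\,|\nabla\omega|^2}{\lambda}.
\end{align}
We set $Q=0$ where $f\lambda=0$.

\begin{lemma}[Flux through a transverse hypersurface]\label{lem:flux}
Suppose that $\xi$ generates an effective circle action of period $2\pi$. Let $S$ be a closed invariant hypersurface on which $f\lambda\neq0$. Assume that $V=-J\xi$ is transverse to $S$, and orient $S$ by taking $V$ as the outward direction. Then
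\begin{align}\label{eq:flux}
\int_S\Psi=4\pi^2\chi(S/S^1)-\int_S\theta\wedge a_2\wedge a_3,
\end{align}
where $\chi$ is the orbifold Euler characteristic.
\end{lemma}

\begin{proof}
Regard $L=\omega^\perp\subset\Lambda^+$ as an equivariant Hermitian line bundle, with $i\omega_2=\omega_3$. In the frame $\omega_2$, its induced connection is $d-iA$. By \eqref{eq:structure}, the invariant form $A+f\theta$ annihilates $\xi$. Hence $d-i(A+f\theta)$ descends to a connection on the orbifold line bundle $L/S^1$ over $S/S^1$. Integration over the fibres, which have $\theta$-length $2\pi$, gives
\begin{align}\label{eq:deg}
\int_S\theta\wedge(dA+f\,d\theta)=\int_S\theta\wedge d(A+f\theta)=4\pi^2\deg(L/S^1).
\end{align}
The map $\omega_j\mapsto J_j\xi$ is an equivariant complex linear isomorphism from $L$ to the orthogonal complement of $\xi$ and $V$. By transversality, projection along $V$ identifies this complement with $TS/\R\xi$. The frame $(V,\xi,J_2\xi,J_3\xi)$ is positively oriented, since $JV=\xi$ and $JJ_2=J_3$. Thus $L/S^1$ is the oriented tangent bundle of $S/S^1$, and its degree is $\chi(S/S^1)$. Substituting $dA=\rho_1+a_2\wedge a_3$ in \eqref{eq:deg} proves \eqref{eq:flux}.
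\end{proof}

\section{Integration of the identity}\label{sec:int}

We return to an $S^1$-symmetric ACH Einstein manifold. The aim of this section is the following estimate.

\begin{prop}[Energy bound]\label{prop:energy}
Let $(M,g)$ be an $S^1$-symmetric ACH Einstein manifold, with defect $\cD$ given by \eqref{eq:defect}. Then
\begin{align}\label{eq:energy}
\int_MQ\,d\mu\leq4\pi^2\cD .
\end{align}
\end{prop}

\subsection{The flux at nuts and bolts}

For a component $K$ of the fixed point set and small $\kappa>0$, let $S_\kappa(K)$ be the boundary of the tubular neighbourhood of $K$ of radius $\kappa$, with the boundary orientation.

\begin{lemma}[Flux at a nut]\label{lem:nut}
For a nut $P$ we have $\int_{S_\kappa(P)}\Psi\to4\pi^2Z(P)$ as $\kappa\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:nut}, $f(P)=|a+\sigma b|$. On $S_\kappa(P)$ we have $|\theta|=O(\kappa^{-1})$ and $|d\theta|=O(\kappa^{-2})$, while $\cR\omega$ is bounded and $f$ is continuous. Hence
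\begin{align}
\int_{S_\kappa(P)}\Psi=|a+\sigma b|\int_{S_\kappa(P)}\theta\wedge d\theta+o(1).
\end{align}
The last integral is the same for all invariant one-forms on the sphere with $\theta(\xi)=1$. With $x=|z_1|^2/|z|^2$, we may use $a^{-1}x\,d\phi_1+(\sigma b)^{-1}(1-x)\,d\phi_2$, which gives the value $4\pi^2/(\sigma ab)$.
\end{proof}

\begin{lemma}[Flux at a bolt]\label{lem:bolt}
For a bolt $B$ we have $\int_{S_\kappa(B)}\Psi\to4\pi^2\chi(B)$ as $\kappa\to0$.
\end{lemma}

\begin{proof}
Along $B$, the form $d\xi^\flat$ is twice the area form of the normal plane, oriented by the action. Thus $f=1$ on $B$, and $J$ acts on the normal plane as the rotation by $\pi/2$. It follows that $V=-J\xi$ agrees with the outward radial vector field, of length $\kappa$, up to an error $O(\kappa^2)$. Lemma \ref{lem:flux} therefore applies, with $S_\kappa(B)/S^1\cong B$. By \eqref{eq:structure} we have $|a_j|=O(\kappa)$, so the last term of \eqref{eq:flux} tends to zero.
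\end{proof}

\subsection{The flux at infinity}

\begin{lemma}[Asymptotics of the Killing form]\label{lem:asymp}
On the collar,
\begin{align}\label{eq:asymp}
|\xi|=e^r\bigl(1+O(e^{-\delta r})\bigr),\qquad
f=\tfrac32e^r\bigl(1+O(e^{-\delta r})\bigr),\qquad
J=J_0+O(e^{-\delta r}).
\end{align}
Moreover $Q=O(e^{-r})$, and for large $t$,
\begin{align}\label{eq:infty}
\int_{S_t}\Psi\geq4\pi^2\chi(O)-\frac12\int_{S_t}\frac{Q}{|dr|}\,d\mu_{S_t}.
\end{align}
\end{lemma}

\begin{proof}
The one-form dual to $T$ with respect to $g_0$ is $e^{2r}\eta$. Take a $g_0$-orthonormal coframe with $e^0=dr$, $e^1=e^r\eta$ and $e^{23}=e^rd\eta$. Then
\begin{align}
d(e^{2r}\eta)=e^r(2e^{01}+e^{23}),
\end{align}
and the self-dual part of this form is $\frac32e^r\omega_0$. Since $T=O_1(e^r)$ and $g-g_0=O_2(e^{-\delta r})$, we obtain \eqref{eq:asymp}. The curvature is bounded, so the first expression in \eqref{eq:Q} gives $Q=O(e^{-r})$.

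By \eqref{eq:asymp}, the field $V=e^r(\partial_r+O(e^{-\delta r}))$ is transverse to $S_t$ and outward pointing. Hence Lemma \ref{lem:flux} applies, with $S_t/S^1=O$. Finally,
\begin{align}
|\theta\wedge a_2\wedge a_3|\leq\frac{|\nabla\omega|^2}{2|\xi|}=\frac{|\xi|}{2f}\,Q=\bigl(\tfrac13+o(1)\bigr)Q ,
\end{align}
and $|dr|\to1$. This gives \eqref{eq:infty}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:energy}}

Let $U_\kappa$ be the union of the tubular neighbourhoods of radius $\kappa$ of the nuts and bolts. By Lemma \ref{lem:div} and Stokes' theorem,
\begin{align}
\int_{M_t\setminus U_\kappa}Q_\eps\,d\mu=\sum_K\int_{S_\kappa(K)}\Psi_\eps-\int_{S_t}\Psi_\eps .
\end{align}
First let $\eps\to0$, using Fatou's lemma on the left and dominated convergence on the right. Then let $\kappa\to0$. Set
\begin{align}
E(t)=\int_{M_t}Q\,d\mu-4\pi^2\cD .
\end{align}
By Lemmas \ref{lem:nut}, \ref{lem:bolt} and \ref{lem:asymp}, and the coarea formula, $E(t)$ is finite and satisfies
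\begin{align}
E(t)\leq\tfrac12E'(t)
\end{align}
for all large $t$. Thus $e^{-2t}E(t)$ is eventually nondecreasing. On the other hand, $Q=O(e^{-r})$ and $S_t$ has volume $O(e^{2t})$, so $E(t)=O(e^t)$ and $e^{-2t}E(t)\to0$. Hence $E(t)\leq0$ for all large $t$, which is \eqref{eq:energy}. \qed

\section{Proofs of the main theorems}\label{sec:proofs}

We first show that vanishing of the energy determines the manifold.

\begin{prop}\label{prop:kahler}
Let $(M,g)$ be an $S^1$-symmetric ACH Einstein manifold, and suppose that $\nabla\omega=0$ for large $r$. Then $(M,g)$ is the Cheng--Yau filling of $Y$, and the biholomorphism $M\to X_Y$ is equivariant. In particular, this holds if $\cD\leq0$.
\end{prop}

\begin{proof}
For large $r$ the metric is K\"ahler--Einstein with Ricci form $-\frac32\omega$. There, $\Pi=-\frac23\cR|_{\Lambda^+}$ is the orthogonal projection onto $\R\omega$, and is parallel. Einstein metrics are real analytic \cite{DK}, so $\nabla\Pi=0$ on all of $M$. Thus $\Pi$ is everywhere a projection of rank one.

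The unit vectors in the image of $\Pi$ form a double cover of $M$, which is K\"ahler and is trivial over the end. By \eqref{eq:hess}, the lift of $e^r$ is strictly convex, and hence strictly plurisubharmonic, outside a compact set. If the cover were connected it would have two ends, contrary to Lemma \ref{lem:stein}. Therefore $J$ extends to a parallel complex structure on $M$.

By Lemma \ref{lem:end}, the end of $(M,J)$ is equivariantly biholomorphic to the end of $X_Y$, by a map which extends to the identity of $Y$. By Lemma \ref{lem:stein}, this map extends to a composition of blow-downs $M\to X_Y$. The canonical bundle of $M$ has positive degree on every compact curve, since the Ricci form is negative. Hence $M$ contains no exceptional curve of the first kind, and the map is a biholomorphism.

The last statement follows from Proposition \ref{prop:energy} and \eqref{eq:Q}.
\end{proof}

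\begin{thm}[K\"ahler criterion]\label{thm:criterion}
Every $S^1$-symmetric ACH Einstein four-manifold satisfies
\begin{align}\label{eq:final}
\int_{\{f\lambda\neq0\}}\frac{f\,|\nabla\omega|^2}{|\xi|^2}\,d\mu\leq8\pi^2\,(b_2-b_--b_3+\nbr).
\end{align}
Moreover, the following are equivalent.
\begin{enumerate}
\item\label{c1} The intersection form of $M$ is negative definite and the action has no bridge.
\item\label{c2} The metric $g$ is K\"ahler for a complex structure inducing the orientation.
\item\label{c3} $(M,g)$ is the Cheng--Yau filling of $Y$, by an equivariant biholomorphism.
\end{enumerate}
\end{thm}

\begin{proof}
Propositions \ref{prop:defect} and \ref{prop:energy} give \eqref{eq:final}. If \eqref{c1} holds, then $\cD\leq0$, and Proposition \ref{prop:kahler} gives \eqref{c2} and \eqref{c3}.

Suppose that \eqref{c2} holds. The K\"ahler form spans the image of $\cR|_{\Lambda^+}$, so it is invariant under $\xi$. Then $\nabla\xi$ commutes with the complex structure, and $F$ is pointwise a multiple of the K\"ahler form. Hence $\omega$ is parallel on the end, and \eqref{c3} follows from Proposition \ref{prop:kahler}. Finally, \eqref{c3} implies \eqref{c1} by the holomorphic case of Lemma \ref{lem:nobridge}, applied to the action on $X_Y$.
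\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Lemma \ref{lem:nobridge}, condition \eqref{c1} of Theorem \ref{thm:criterion} holds in each of the three cases. \qed

\subsection{Proof of Theorem \ref{thm:nosym}}
In both cases $g$ is nondegenerate, by Lemma \ref{lem:koiso} or by assumption. By Proposition \ref{prop:extend}, it is $S^1$-symmetric with respect to any chosen transverse CR circle action on $Y$. Point \ref{pt:nondeg} now follows from points \ref{pt:sphere} and \ref{pt:free} of Theorem \ref{thm:main}.

For point \ref{pt:nonpos}, we show that $\cD\leq0$. The action has a fixed point. Otherwise $\theta\wedge d\theta$ would be a closed form on $M$, whereas $\int_{S_t}\theta\wedge d\theta=\int_Y\eta\wedge d\eta>0$. The function $\lambda$ is proper, and it is convex, because
\begin{align}
\Hess\lambda(v,v)=2|\nabla_v\xi|^2-2g(R(v,\xi)\xi,v)\geq0 .
\end{align}
Its critical set therefore coincides with its zero set, and is connected. Thus the fixed point set is a single nut or bolt $K$. The gradient of $\lambda$ is transverse to $S_\kappa(K)$ for small $\kappa$ and to $S_t$ for large $t$, so its flow identifies these hypersurfaces equivariantly. If $K$ is a bolt, then $\chi(O)=\chi(K)$. If $K$ is a nut with weights $a,b$, then $\chi(O)=1/a+1/b\geq Z(K)$. In either case $\cD\leq0$, and Proposition \ref{prop:kahler} applies. \qed

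\subsection{Proof of Corollary \ref{cor:domain}}
The generator of the dilations $(e^{as}z_1,e^{bs}z_2)$ is transverse to the connected hypersurface $Y=\partial\Omega$. Projection along the dilations is therefore a covering $Y\to S^3$, and hence a diffeomorphism. The dilations then identify the cone over $Y$ with $\CC^2\setminus\{0\}$, and $X_Y$ with $\Omega$. Now apply point \ref{pt:sphere} of Theorem \ref{thm:main} or point \ref{pt:nondeg} of Theorem \ref{thm:nosym}. \qed

\section{Concluding remarks}

We have not settled Rollin's question in full generality. Our arguments require a normal CR infinity, and they give no information about degenerate metrics to which the circle action does not extend. For the domains in Corollary \ref{cor:domain}, such metrics are the only possible further fillings with $b_+=0$. We also do not know whether an $S^1$-symmetric ACH Einstein manifold with negative definite intersection form can have a bridge. The boundary of such a manifold would have at least two exceptional orbits, and could not be a sphere.

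\appendix

\section{The complex structure at infinity}\label{app:end}

\begin{lemma}\label{lem:end}
Let $(M,g)$ be an $S^1$-symmetric ACH Einstein manifold with $\nabla J=0$ for large $r$. Then there is an equivariant biholomorphism $\psi$ from a neighbourhood of infinity in $(M,J)$ onto a set $\{u(y)<s<0\}\subset(C,J_0)$, with $u$ continuous and negative, such that $\psi(r,y)\to(0,y)$ uniformly as $r\to\infty$.
\end{lemma}

\begin{proof}
The fields $\xi$ and $V=-J\xi$ are real holomorphic and commute. Since $\nabla V=-J\nabla\xi$, equations \eqref{eq:hess} and \eqref{eq:asymp} give
\begin{align}\label{eq:V}
Vr=e^r\bigl(1+O(e^{-\delta r})\bigr),\qquad
g(\nabla_vV,v)\geq e^r\bigl(\tfrac12-O(e^{-\delta r})\bigr)|v|^2 .
\end{align}
Fix a large $r_1$. Every point $p$ in a neighbourhood of $\{r\geq r_1\}$ is reached from a unique point $(r_1,y)$ by flowing along $V$ for some time $s$. Set $\Phi(p)=(s,y)\in C$. This is an equivariant open embedding which takes $V$ to $\partial_s$. The structure $\Phi_*J$ does not depend on $s$. It therefore extends to a translation invariant complex structure $J'$ on $C$, which satisfies $J'\partial_s=T$ and induces the same orientation as $J_0$.

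Give $C$ the metric $h=ds^2+\eta^2+\gamma$. If a vector $v$ is transported by the flow of $V$, then \eqref{eq:V} shows that
\begin{align}
\frac{d}{dr}\log|v|_g\geq\tfrac12-O(e^{-\delta r})
\end{align}
along the flow line. The error term is integrable, so there is a constant $c_0$ with
\begin{align}\label{eq:dPhi}
|d\Phi(v)|_h\leq c_0\,e^{-r/2}|v|_g .
\end{align}

For $r\geq r_1$, define $G_r:C\to C$ by letting $G_r(s,y)$ be the translate of $\Phi(r,y)$ by $s$. These maps commute with the translations and with the circle action, and $G_{r_1}$ is the identity. Applying \eqref{eq:dPhi} to $\partial_r$, we see that $G_r$ converges uniformly to a map $G$ as $r\to\infty$. The differential $dG_r$ fixes $\partial_s$ and $T$. For $v\in H$ we have $|v|_g=O(e^{r/2})|v|_\gamma$. By \eqref{eq:dPhi}, $dG_r$ is therefore uniformly bounded, and
\begin{align}
|J'dG_r(v)-dG_r(J_0v)|_h=|d\Phi((J-J_0)v)|_h=O(e^{-\delta r})|v|_\gamma .
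\end{align}
In local holomorphic coordinates we thus have $\bar\partial G=0$ in the sense of distributions. Hence $G:(C,J_0)\to(C,J')$ is holomorphic.

The maps $G_r$ stay at bounded distance from the identity, so $G$ is proper and has degree one. Its fibres are compact analytic sets. They are finite, since $e^s$ is strictly plurisubharmonic for $J_0$. Every point of a fibre contributes positively to the degree, so $G$ is bijective, and therefore biholomorphic.

Let $\psi=G^{-1}\circ\Phi$ on $\{r>r_1\}$. Since $\Phi(r,y)\to G(0,y)$ uniformly, we have $\psi(r,y)\to(0,y)$ uniformly. The map $G^{-1}$ permutes the lines $\R\times\{y\}$, so $G^{-1}(\{0\}\times Y)$ is the graph of a continuous function $u$. Each flow line of $V$ is mapped by $\psi$ to a segment of one of these lines, which starts on the graph and along which $s$ increases to $0$. This identifies the image of $\psi$.
\end{proof}

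\section{Extension of the circle action}\label{app:extend}

The first lemma is Koiso's argument, see \cite[Chapter 12.H]{Besse}. It was used in this form by Lee \cite{Lee} for asymptotically real hyperbolic metrics.

\begin{lemma}\label{lem:koiso}
An ACH Einstein metric of nonpositive sectional curvature is nondegenerate.
\end{lemma}

\begin{proof}
Regard a symmetric two-tensor $h$ as a one-form with values in $T^*M$. The Weitzenb\"ock formula for such forms gives
\begin{align}
(\nabla^*\nabla-2\mathring R)h=(\delta^\nabla d^\nabla+d^\nabla\delta^\nabla)h+\tfrac32h-\mathring Rh .
\end{align}
At a point, let $h_i$ be the eigenvalues of $h$, and let $K_{ij}$ be the sectional curvatures of the planes spanned by pairs of eigenvectors. Since $\sum_{j\neq i}K_{ij}=-\frac32$,
\begin{align}
\tfrac32|h|^2-g(\mathring Rh,h)=-\sum_{i<j}K_{ij}(h_i+h_j)^2\geq0 .
\end{align}
If $h$ is in the $L^2$ kernel, then $\nabla h\in L^2$, and integration by parts shows that this expression vanishes. Near infinity all $K_{ij}$ are negative, so $h=0$ there. By analyticity $h=0$ everywhere.
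\end{proof}

\begin{lemma}\label{lem:identity}
Let $A$ be an isometry of an ACH manifold such that $d(p,Ap)\to0$ as $p\to\infty$. Then $A$ is the identity.
\end{lemma}

\begin{proof}
Take $p$ with $r(p)$ large, and a geodesic $\zeta$ through $p$ tangent to the level set of $r$. Since $e^r$ is strictly convex, $r\geq r(p)$ along $\zeta$, and $r\to\infty$ in both directions. The geodesics $\zeta$ and $A\zeta$ stay close to each other in a region of negative curvature, where the injectivity radius is bounded below. Hence $t\mapsto d(\zeta(t),A\zeta(t))$ is convex. It tends to zero at both ends, so it vanishes. Thus $A$ fixes an open set.
\end{proof}

We use the following result of Biquard \cite[Proposition I.3.5]{Biquard}, see also \cite[\S 1]{Matsumoto}. Let $C^{k,\alpha}_\delta=e^{-\delta r}C^{k,\alpha}$, with $k\geq0$, $0<\alpha<1$ and $0<\delta<2$. On an ACH Einstein four-manifold, the operator $\nabla^*\nabla+\frac32$ on vector fields is an isomorphism $C^{k+2,\alpha}_\delta\to C^{k,\alpha}_\delta$. If $g$ is nondegenerate, the same holds for $\nabla^*\nabla-2\mathring R$ on symmetric two-tensors.

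\begin{prop}\label{prop:extend}
Let $(M,g)$ be a nondegenerate ACH Einstein manifold, and let $T$ generate an effective transverse CR circle action on its CR infinity. Then $(M,g)$ is $S^1$-symmetric with respect to $T$, in a collar at bounded distance from the given one.
\end{prop}

\begin{proof}
Choose $\delta\in(0,1)$ such that $g-g_0=O_k(e^{-2\delta r})$ for all $k$. Extend $T$ from the region where $r$ is large to a vector field on $M$, let $\varphi_t$ be its flow, and set $g_t=\varphi_t^*g$. For large $r$, the maps $\varphi_t$ preserve $g_0$ and $r$. Hence $g_t-g=O_k(e^{-2\delta r})$ uniformly for $|t|\leq1$. Since $g_t\to g$ smoothly on compact sets, it follows that $g_t-g\to0$ in every $C^{k,\alpha}_\delta$ as $t\to0$.

We now apply the local uniqueness argument of \cite[\S I.4]{Biquard}. Let $B_g=\delta_g+\frac12d\operatorname{tr}_g$ be the Bianchi operator. The linearization of $W\mapsto B_g((\exp W)^*g)$ at the zero vector field is $\nabla^*\nabla+\frac32$. By the implicit function theorem, for small $t$ there are vector fields $W_t$, tending to zero in $C^{5,\alpha}_\delta$, such that $g_t'=(\exp W_t)^*g_t$ satisfies $B_g(g_t')=0$. Both $g_t'$ and $g$ are then zeros of
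\begin{align}
g'\mapsto\Ric(g')+\tfrac32g'+\delta^*_{g'}B_g(g').
\end{align}
The linearization of this map at $g$ is $\frac12(\nabla^*\nabla-2\mathring R)$, so it is injective near $g$ in $g+C^{4,\alpha}_\delta$. Thus $g_t'=g$ for small $t$. In other words, $A_t=\varphi_t\circ\exp W_t$ is an isometry of $g$, and it tends to the identity as $t\to0$.

Call a map defined for large $r$ \emph{small} if it has the form $\exp W$ with $W=O_4(e^{-\delta r})$. By bounded geometry, this class is closed under composition and inversion. It is also closed under conjugation by the $\varphi_t$, which are isometries of $g_0$. Taking powers of the isometries just constructed, we obtain for every $t\in\R$ an isometry $A_t$ such that $\varphi_{-t}A_t$ is small, with uniform bounds for $|t|\leq2\pi$. By Lemma \ref{lem:identity}, this property determines $A_t$. It follows that $A_{t+t'}=A_tA_{t'}$ and that $A_{2\pi}$ is the identity. The homomorphism $t\mapsto A_t$ is continuous at $0$, and so defines a smooth isometric circle action.

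It remains to conjugate this action to $\varphi_t$ near infinity, which we do by the averaging method of Grove and Karcher \cite{GK}. For $r(p)$ large, let $\Theta(p)$ be the $g$-centre of mass of the loop $t\mapsto A_{-t}\varphi_t(p)$. This is the unique point $q$ near $p$ with
\begin{align}
\int_0^{2\pi}\exp_q^{-1}\bigl(A_{-t}\varphi_t(p)\bigr)\,dt=0 .
\end{align}
The maps $A_{-t}\varphi_t$ are smooth and uniformly small. By the implicit function theorem and bounded geometry, $\Theta$ is smooth and small. It is therefore a diffeomorphism between neighbourhoods of infinity, and $\Theta^*g-g_0=O_2(e^{-\delta r})$. The centre of mass commutes with isometries, so $\Theta\circ\varphi_t=A_t\circ\Theta$. Composing the given collar with $\Theta$ gives the collar required in Definition \ref{def:sym}.
\end{proof}

\end{document}
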